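\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Bb}{\bar{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}

\title{On the Energy Principle and Nonlinear Stability of Line-tied Force-free Fields in Ideal Magnetohydrodynamic Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate whether the linear energy principle implies the nonlinear stability of a three-dimensional force-free field, $\curl \Bb=\alpha\Bb$, in ideal magnetohydrodynamic (abbr.\ MHD) fluids. We give a positive answer when the current is compactly supported and is carried by field lines tied to a conducting boundary at both ends. The factor $\alpha$ need be neither constant nor small, and no symmetry is assumed. Using Lagrangian coordinates and the mutual helicity of flux tubes, we show that a positive second variation makes the rest state a strict local minimizer of the potential energy among all frozen-in deformations, where closeness is measured in the energy norm alone. As a result, the rest state is Lyapunov stable in this norm, for classical solutions of the compressible or incompressible equations. In a bounded domain without trapped field lines the criterion is sharp: the optimal constant in the nonlinear energy inequality equals the linear one. We further extend these results to a periodic slab.
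\end{abstract}

\section{Introduction}

The standard test for the stability of a magnetostatic equilibrium is the energy principle, formulated by Bernstein, Frieman, Kruskal and Kulsrud in 1958 \cite{BFKK}, see also \cite{LMP}. It states that the linearized ideal magnetohydrodynamic (abbr.\ MHD) equations are stable when the second variation $\delta W$ of the potential energy is positive. One of its main applications is the solar corona. There the magnetic field is modeled as force-free, $\curl\Bb=\alpha\Bb$ with a function $\alpha$, and as line-tied, that is, anchored in the dense photosphere. In 1981, Hood and Priest computed the twist at which such a coronal loop loses its linear stability \cite{HP}. In finite dimensions, a positive second variation gives nonlinear stability by the Lagrange--Dirichlet theorem. The question arises whether the same is true for a three-dimensional force-free field. Taylor's formula does not answer it, because the energy controls the field only in $L^2$ and gives no bound on the deformation gradient. In elasticity the corresponding implication for energy minima is false \cite{BM}. Moreover, thin flux tube models predict that linearly stable line-tied equilibria with pressure gradients and gravity can release energy through narrow eruptions \cite{CCHW}.

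Nonlinear results for inviscid fluids are known in special situations. For constant $\alpha$ one can use Woltjer's principle \cite{W,LA}, which rests on the conservation of the total helicity; see Berger \cite{B85} for fields crossing the boundary, and Abe \cite{Abe} for the stability of Taylor states. Sufficient conditions for stability which require $\alpha$ to be small go back to Molodensky \cite{Mo} and Aly \cite{Aly}. If the equilibrium and the disturbances share a symmetry, there are further invariants and Arnold's energy--Casimir method applies \cite{HMRW}. In this way Abe proved the orbital stability of Chandrasekhar's nonlinear force-free field under axisymmetric disturbances \cite{Abe}; see \cite{Hel} for a recent axisymmetric result on helical fields. For a uniform field tied to two plates, Jiang and Jiang \cite{JJ} wrote the potential energy in Lagrangian coordinates, and showed that above the Rayleigh--Taylor threshold the rest state minimizes it among uniformly small displacements.

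To our knowledge, no nonlinear stability theorem reaching the linear threshold is available for line-tied fields with variable $\alpha$ and general disturbances of small energy. Their nonlinear stability is usually examined numerically \cite[Section 5.4]{WS}, and it is noted in \cite[Section 1.2]{Abe} that an extension of Woltjer's principle to variable $\alpha$ is unknown. In this article we prove such a theorem. Our main results are as follows.

First, we show that $\delta W>0$ makes the rest state a strict local minimizer of the potential energy in the energy norm, see Theorem \ref{thm:min}. The competing fields may contain thin flux tubes which are moved far away and stretched without bound. The mechanism is the following. In a disturbance of small energy, most field lines stay close to their original positions. The mutual helicity of these lines with the whole field is conserved, so that the few remaining lines cannot wind around the current, which is the only way in which they could release energy at leading order. The invariants involved are classical \cite{Mof,Ta,B88,YH}. The splitting of a normalized sequence of variations into a regular part and a part supported on a small set is familiar from sufficiency proofs in the calculus of variations \cite{GM}. Our contribution is to select the flux tubes according to the disturbance, and to show that two of their mutual helicities determine the change of energy up to a compact quadratic term.

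Second, we deduce the nonlinear stability of the rest state, see Theorem \ref{thm:stab}. The initial disturbance is only required to have small energy; it may change the topology of the field and the flux through the boundary. As in Arnold's theorems, the estimate holds for as long as the classical solution exists, and we make no claim about global regularity. We also prove that the criterion is sharp in bounded domains without trapped field lines, see Theorem \ref{thm:sharp}. The conservation laws are derived in Section \ref{sec:mech}, the theorems are stated in Section \ref{sec:res}, and their proofs are given in Section \ref{sec:proof}.

Finally, in Section \ref{sec:slab}, we extend the results to a horizontally periodic slab.

The following notations are used in the whole article.

\medskip
(1) Basic notations:

We write $\int:=\int_\Omega\dd x$ and $\|\cdot\|:=\|\cdot\|_{L^2(\Omega)}$. The Lebesgue measure of a set $S$ is $|S|$, and $n$ is the outer unit normal of $\partial\Omega$. A superscript $t$ denotes the value at time $t$.

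(2) Definitions of domains:

Except in Section \ref{sec:slab}, $\Omega\subset\R^3$ is one of the following:
\begin{itemize}
\item[(D1)] a bounded Lipschitz domain with connected boundary;
\item[(D2)] the half-space $\{x_3>0\}$;
\item[(D3)] the exterior domain $\{|x|>1\}$.
\end{itemize}

(3) Notations of function spaces:

$C^k(\Ob)$ consists of the restrictions of functions in $C^k(\R^3)$, and supports are taken in $\Ob$. The space $\mathcal Z$ consists of the fields in $L^2(\Omega)$ which are divergence-free in $\Omega$ and, in case (D3), have zero total flux through the sphere. We write $a\in H_0(\curl)$ if $a,\ \curl a\in L^2(\Omega)$ and
\begin{equation}\label{H0}
\int a\cdot\curl\varphi=\int\curl a\cdot\varphi\quad\mbox{for all }\varphi\in C_c^\infty(\R^3).
\end{equation}
This is the weak form of $a\times n=0$. By zero extension and mollification, $\curl$ is symmetric on $H_0(\curl)$. Finally, $\mathcal B\subset\mathcal Z$ is the closure of $\curl H_0(\curl)$ in $L^2(\Omega)$.

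\section{Stabilizing mechanism of line-tying}\label{sec:mech}

In this section we derive the conservation laws behind the stability theorem. We formulate the problem in Subsection \ref{sub:model}, describe the motion of field lines in Subsection \ref{sub:lag}, and prove the conservation of mutual helicity in Subsection \ref{sub:hel}.

\subsection{The line-tied problem}\label{sub:model}

The ideal MHD equations for the density $\rho\geq0$, the velocity $u$, the pressure $p$ and the magnetic field $B$ read
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla p=\curl B\times B,\\
\partial_tB=\curl(u\times B),\quad \dv B=0.
\end{array}\right.
\end{equation}
The boundary is rigid and perfectly conducting:
\begin{equation}\label{BC}
u\cdot n=0,\quad (B\cdot n)u=0\quad\mbox{a.e. on }\partial\Omega .
\end{equation}
We treat three pressure laws together, and label them by the bulk modulus $\kappa\in[0,\infty]$.
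\begin{itemize}
\item Cold plasma, $\kappa=0$: here $p=0$.
\item Adiabatic gas, $\kappa=\gamma\bar p$ with constants $\gamma>1$ and $\bar p>0$: here $p=\bar p\,q^\gamma$, where $q>0$ satisfies
\begin{equation}\label{qeq}
\partial_tq+\dv(qu)=0.
\end{equation}
This is the usual law $\partial_tp+u\cdot\nabla p+\gamma p\dv u=0$; the entropy need not be constant.
\item Incompressible fluid, $\kappa=\infty$: here \eqref{qeq} holds with $q\equiv1$.
\end{itemize}
Throughout, terms carrying the factor $\kappa$ are omitted if $\kappa=0$ or $\kappa=\infty$, and $q$ is ignored if $\kappa=0$.

The rest state is $u=0$, $q=1$, $B=\Bb$, with an arbitrary density, where
\begin{equation}\label{ff}
\curl\Bb=\alpha\Bb,\qquad \Bb\in\mathcal Z\cap C^\infty(\Ob)\cap L^\infty(\Omega),\qquad\alpha\in C^\infty(\Ob).
\end{equation}
We call $g\in C^\infty(\Ob)$ a first integral if $\Bb\cdot\nabla g=0$ in $\Ob$. Taking the divergence in \eqref{ff}, we see that $\alpha$ is a first integral.

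Let $h(q):=(q^\gamma-1-\gamma(q-1))/(\gamma(\gamma-1))$. This function is convex, with $h(1)=h'(1)=0$ and $h''(1)=1$, so that
\begin{equation}\label{hlow}
h(q)\geq c\min\{|q-1|^2,|q-1|\}
\end{equation}
for some $c>0$. The potential energy and the squared distance from the rest state are
\[
W:=\frac12\|B\|^2+\kappa\int h(q),\qquad D:=\|B-\Bb\|^2+2\kappa\int h(q).
\]
For classical solutions in a bounded domain, $\frac12\int\rho|u|^2+W$ is conserved. For any two states $(B^0,q^0)$ and $(B^1,q^1)$ we have
\begin{equation}\label{WD}
W^1-W^0=\frac12(D^1-D^0)+\int\Bb\cdot(B^1-B^0).
\end{equation}
The whole problem is to estimate the last integral. This does not involve the momentum equation, and so we introduce the following notion.

\begin{definition}
An \emph{ideal motion} is a triple $(u,B,q)\in C^1(\Ob\times[0,1])$ with $u$ bounded, $B\in C([0,1];\mathcal Z)$, $q>0$ and $D^0,D^1<\infty$, which satisfies $\eqref{MHD}_3$, \eqref{BC} and \eqref{qeq}, with $q\equiv1$ if $\kappa=\infty$. The state $(B^1,q^1)$ is then called \emph{accessible} from $(B^0,q^0)$.
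\end{definition}

Other time intervals reduce to $[0,1]$ by scaling $u$, and an ideal motion can be reversed in time.

\subsection{Field lines in Lagrangian coordinates}\label{sub:lag}

Fix an ideal motion. Since $n\times(u\times B)=(B\cdot n)u-(u\cdot n)B=0$ on $\partial\Omega$, the field $X=B$ satisfies
\begin{equation}\label{far}
X^t-X^s=\curl\int_s^t(u\times X)^r\dd r,\qquad \int_s^t(u\times X)^r\dd r\in H_0(\curl).
\end{equation}
Taking gradients as test fields in \eqref{H0}, we find that $B^t\cdot n$ does not depend on $t$. Hence almost every boundary point at which $B^0\cdot n\neq0$ is at rest for all $t$.

Let $\zeta^t$ be the flow of $u$. It maps $\Omega$ onto itself, because $u\cdot n=0$ means that the indicator function of $\Omega$ solves the transport equation with velocity $u$. Cauchy's formula, which is the differential form of flux conservation (see, e.g., \cite[Section 2]{JJ}), and \eqref{qeq} give
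\begin{equation}\label{cauchy}
(\det\nabla\zeta^t)\,B^t\circ\zeta^t=\nabla\zeta^t\,B^0,\qquad(\det\nabla\zeta^t)\,q^t\circ\zeta^t=q^0.
\end{equation}

A \emph{line} of $B^t$ is a maximal solution of $\mathrm{d}x/\mathrm{d}\tau=B^t(x)$ in the open set $\Omega$. By \eqref{cauchy}, $\zeta^t$ maps a line $\ell=\ell^0$ of $B^0$ onto a line $\ell^t$ of $B^t$, and multiplies $\mathrm{d}\tau$ by $\det\nabla\zeta^t$. Let $T^t(\ell)$ be the length of the parameter interval of $\ell^t$. A bounded line with $T^0<\infty$ has two endpoints on $\partial\Omega$. We call it \emph{tied} if both endpoints are at rest for all $t$.

Almost every point on the bounded lines with $T^0<\infty$ lies on a tied line. Indeed, let $\Gamma$ be the set of boundary points which are not at rest for all $t$. The map sending $(y,\tau)$ to the image of $y\in\partial\Omega$ under the local flow of a $C^1$ extension of $B^0$ is locally Lipschitz. Its Jacobian contains the factor $B^0\cdot n$, which vanishes a.e.\ on $\Gamma$. By the area formula, the orbits through $\Gamma$ fill a null set.

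Let $G$ be a family of tied lines whose union $G^0$ is bounded and measurable, and put $G^t:=\zeta^t(G^0)$. The flux measure $\mu$ is defined by
\[
\int_GF\dd\mu:=\int_{G^0}\frac{F(\ell_x)}{T^0(\ell_x)}\dd x,
\]
where $\ell_x$ is the line through $x$. Then, for nonnegative or integrable $\phi$,
\begin{equation}\label{dis}
\int_{G^t}\phi\dd x=\int_G\int_{\ell^t}\phi\dd\tau\dd\mu .
\end{equation}
To see this for $t=0$, let $x_\tau$ be the point reached from $x$ along $\ell_x$ after the parameter $\tau$. By Liouville's theorem the involution $(x,\tau)\mapsto(x_\tau,-\tau)$ preserves $\mathrm{d}x\dd\tau$, and we apply it to the integral of $\phi(x)/T^0(\ell_x)$. For general $t$ we change variables by $\zeta^t$.

For a bounded measurable function $f$ on $G$, we define the weighted flux tube
\[
J_f^t:=f(\ell)B^t\ \mbox{ on }\ell^t\mbox{ for }\ell\in G,\qquad J_f^t:=0\ \mbox{ outside }G^t.
\]
By \eqref{dis},
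\begin{equation}\label{Jline}
\int J_f^t\cdot\varphi=\int_Gf(\ell)\int_{\ell^t}\varphi\cdot\mathrm{d}x\dd\mu
\end{equation}
for continuous $\varphi$. In particular $J_f^t$ is divergence-free in $\Omega$. It has bounded support, and so belongs to $\mathcal Z$. Since the endpoints are at rest,
\begin{equation}\label{kelvin}
\frac{\mathrm{d}}{\mathrm{d}t}\int_{\ell^t}\varphi\cdot\mathrm{d}x=\int_{\ell^t}\curl\varphi\cdot(u\times B)^t\dd\tau\quad\mbox{for }\varphi\in C^2(\R^3).
\end{equation}
Multiplying by $f$ and integrating over $G$ and in time, we see that \eqref{far} also holds for $X=J_f$.

\subsection{Conservation of mutual helicity}\label{sub:hel}

Each $Z\in\mathcal Z$ has a divergence-free extension $\mathcal EZ\in L^2(\R^3)$, depending linearly and continuously on $Z$. In case (D2) we reflect $Z_1,Z_2$ oddly and $Z_3$ evenly. In case (D3) we use the gradient of the harmonic function in the unit ball with Neumann data given by $Z\cdot n$. In case (D1) we do the same in the connected domain $O\setminus\Ob$, where $O\supset\Ob$ is a ball, with zero data on $\partial O$, and extend by zero. In all cases, fields supported in a fixed ball are mapped to fields supported in a fixed ball. We set
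\[
\mathcal AZ:=\curl(-\Delta)^{-1}\mathcal EZ,\qquad \HH(j,Z):=\int j\cdot\mathcal AZ,
\]
for $j\in\mathcal B$ and $Z\in\mathcal Z$, one of which has bounded support. Note that $\curl\mathcal AZ=Z$ in $\Omega$.

\begin{lem}\label{lem:H}
\begin{enumerate}
\item[(1)] If one of the two arguments is restricted to fields supported in a fixed ball, then $|\HH(j,Z)|\leq C\|j\|\|Z\|$, and $\HH(j_k,Z_k)\to\HH(j,Z)$ whenever $j_k\rightharpoonup j$ and $Z_k\rightharpoonup Z$ in $L^2(\Omega)$.
\item[(2)] If $a\in H_0(\curl)$, and $a$ or $Z$ has bounded support, then $\HH(\curl a,Z)=\int a\cdot Z$.
\item[(3)] If $Z\in\mathcal Z\cap C^\infty(\Ob)$, then $Z=\curl A$ in $\Omega$ for some $A\in C^3(\R^3)$, and
\begin{equation}\label{Hline}
\HH(J_f^1-J_f^0,Z)=\int_Gf(\ell)\left(\int_{\ell^1}A\cdot\mathrm{d}x-\int_{\ell^0}A\cdot\mathrm{d}x\right)\mathrm{d}\mu .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
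We have $\|\nabla\mathcal AZ\|_{L^2(\R^3)}+\|\mathcal AZ\|_{L^6(\R^3)}\leq C\|Z\|$. Thus $\mathcal A$ is compact into $L^2$ of any ball. If $Z$ is supported in a fixed ball, then also $|\mathcal AZ(x)|\leq C\|Z\||x|^{-2}$ for large $|x|$, so that $\mathcal A$ is compact into $L^2(\R^3)$ on such fields. This gives (1). For (2), we use $\mathcal AZ$, multiplied by a cut-off function if $a$ has bounded support, as an $H^1$ test field in \eqref{H0}.

In cases (D2) and (D3), $A$ exists by the theorems of Poincar\'e and de Rham. In case (D1) we use the following result of Costabel and McIntosh \cite{CM}: on a bounded Lipschitz domain, a field in $H^s$ which is the curl of a field in some Sobolev space is the curl of a field in $H^{s+1}$. We apply it with $s=4$. Finally, \eqref{Hline} follows from (2), \eqref{far}, \eqref{dis} and \eqref{kelvin}.
\end{proof}

The next lemma is the classical invariance of the linking of flux tubes. We need it for weights which are only measurable.

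\begin{lem}\label{lem:hel}
Let $Y=J_g$, and let $X=B$ or $X=J_f$, where $f$ and $g$ are bounded measurable functions on $G$. Then
\begin{equation}\label{hel}
\HH(X^1-X^0,Y^1)+\HH(Y^1-Y^0,X^0)=0.
\end{equation}
\end{lem}

\begin{proof}
We extend all fields by zero, and let $\omega$ be an even mollifier. The operator $\curl\omega*$ is bounded and symmetric on $L^2(\R^3)$. Hence, by \eqref{far} and Fubini's theorem,
\begin{align*}
\int_0^1\!\!\int(u\times X)^s\cdot\omega*(Y^1-Y^s)\dd s
&=\iint_{s<t}\int(u\times X)^s\cdot\curl\omega*(u\times Y)^t\dd s\dd t\\
&=\int_0^1\!\!\int(u\times Y)^t\cdot\omega*(X^t-X^0)\dd t.
\end{align*}
We remove the mollifier by dominated convergence. Since $X^t$ and $Y^t$ are parallel, the terms with equal times vanish. Thus $\int a_X\cdot Y^1=-\int a_Y\cdot X^0$, where
\begin{equation}\label{aX}
a_X:=\int_0^1(u\times X)^t\dd t.
\end{equation}
Both $Y^1$ and $a_Y$ have bounded support, and Lemma \ref{lem:H}(2) gives \eqref{hel}.
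\end{proof}

\section{Nonlinear form of the energy principle}\label{sec:res}

In this section we state the hypotheses and the main results. The proofs are postponed to Section \ref{sec:proof}.

\subsection{The linear energy principle}

We fix a smooth bounded extension of $\Bb$ to $\R^3$, with flow $\Phi_\tau$. The trapped set and its complement are
\[
\mathcal K:=\{x\in\Ob~|~\Phi_\tau x\in\Ob\mbox{ for all }\tau\geq0\mbox{, or for all }\tau\leq0\},\qquad U:=\Ob\setminus\mathcal K.
\]
The set $\mathcal K$ is closed and does not depend on the extension. It contains the null points, the closed lines and the lines going to infinity. Our line-tying hypothesis is
\begin{equation}\label{tie}
\supp\alpha\mbox{ is a compact subset of }U.
\end{equation}
No condition is put on the topology of the current-free part of the field. If $\Omega$ is bounded and $\mathcal K=\emptyset$, for instance if $\Bb_3>0$ in $\Ob$, then \eqref{tie} always holds.

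\begin{definition}
A pair $(\xi,b)\in L^2_{\rm loc}(U)\times\mathcal B$ is \emph{admissible} if
\begin{equation}\label{adm1}
\int b\cdot\varphi=\int(\xi\times\Bb)\cdot\curl\varphi\quad\mbox{for all }\varphi\in C_c^\infty(\R^3\setminus\mathcal K),
\end{equation}
and if, for $\kappa>0$, there is a function $\dv\xi\in L^2(U)$, equal to zero for $\kappa=\infty$, such that
\begin{equation}\label{adm2}
\int\xi\cdot\nabla\phi=-\int\phi\dv\xi\quad\mbox{for all }\phi\in C_c^\infty(\R^3\setminus\mathcal K).
\end{equation}
\end{definition}

These are the weak forms of $b=\curl(\xi\times\Bb)$ and of the linearized boundary conditions. For an admissible pair we define
\[
N:=\|b\|^2+\kappa\|\dv\xi\|_{L^2(U)}^2,\qquad \delta W:=N-\int\alpha(\xi\times\Bb)\cdot b.
\]
Up to the factor $1/2$, $\delta W$ is the functional of \cite{BFKK}. The strict energy principle is the condition
\begin{equation}\label{EP}
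\delta W>0\quad\mbox{for every admissible pair with }b\neq0.
\end{equation}

\subsection{Minimum of the potential energy and nonlinear stability}

\begin{thm}\label{thm:min}
Assume \eqref{ff}, \eqref{tie} and \eqref{EP}. Then there are constants $\ep_0,c_1,C_1>0$ such that every ideal motion with $D^0+D^1\leq\ep_0^2$ satisfies
\begin{equation}\label{main}
W^1-W^0\geq c_1D^1-C_1D^0.
\end{equation}
In particular, $W-\frac12\|\Bb\|^2\geq c_1D$ for every state with $D\leq\ep_0^2$ which is accessible from the rest state.
\end{thm}

No smallness is required at intermediate times, nor of the displacement or its gradient. From Theorem \ref{thm:min} we obtain the following stability result.

\begin{thm}\label{thm:stab}
Under the assumptions of Theorem \ref{thm:min}, there are $\ep_1,C_2>0$ with the following property. Consider a classical solution of \eqref{MHD}--\eqref{BC} on $[0,t_*)$, $t_*\leq\infty$, which is an ideal motion on each compact time interval, for which $D^t$ is continuous, and for which $\frac12\int\rho|u|^2+W$ does not exceed its initial value. Put
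\[
E^t:=\int\rho^t|u^t|^2+D^t.
\]
If $E^0\leq\ep_1^2$, then $E^t\leq C_2E^0$ for all $t\in[0,t_*)$.
\end{thm}

\begin{rem}
In a bounded domain every $C^1$ solution has the required properties. The momentum equation enters only through the energy inequality. Hence the theorem also holds for viscous non-resistive fluids, with constants independent of the viscosity.
\end{rem}

Next we show that nothing is lost in passing from the linear to the nonlinear problem. Every $\xi\in C_c^\infty(\Omega)$, divergence-free if $\kappa=\infty$, gives an admissible pair with $b=\curl(\xi\times\Bb)$. Let
\[
\Lambda:=\inf\frac{\delta W}{N},
\]
where the infimum is taken over all such $\xi$ with $N>0$.

\begin{thm}\label{thm:sharp}
Let $\Omega$ be of type (D1), and let $\Bb$ satisfy \eqref{ff} with $\mathcal K=\emptyset$. Then
\begin{equation}\label{sharp}
\liminf_{D\to0}\frac{2W-\|\Bb\|^2}{D}=\Lambda,
\end{equation}
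where the lower limit is taken over the states with $D>0$ which are accessible from the rest state. Moreover, the following assertions hold.
\begin{enumerate}
\item[(1)] Condition \eqref{EP} is equivalent to $\Lambda>0$.
\item[(2)] If $\Lambda<0$, there are smooth accessible states with $W<\frac12\|\Bb\|^2$ which are arbitrarily close to the rest state in any $C^k$ norm.
\end{enumerate}
\end{thm}

\begin{rem}
An example is the uniformly twisted loop
\[
\Bb=\frac{(-kx_2,\,kx_1,\,1)}{1+k^2(x_1^2+x_2^2)},\qquad\alpha=\frac{2k}{1+k^2(x_1^2+x_2^2)},
\]
in a finite cylinder or a box, which is a standard model for the coronal kink instability. It is nonlinearly stable against three-dimensional disturbances for every twist and length at which $\Lambda>0$.
\end{rem}

\begin{rem}
We do not decide the marginal case $\Lambda=0$. If $\mathcal K\neq\emptyset$, the frozen-in relation \eqref{adm1} is not imposed on $\mathcal K$, which is thus treated like a vacuum region. In this case we only assert that \eqref{EP} is sufficient.
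\end{rem}

\section{Proof of Theorems \ref{thm:min}--\ref{thm:sharp}}\label{sec:proof}

We give two preliminary results on the rest state in Subsection \ref{sub:pre}. We then study the lines which remain close to those of the rest state in Subsection \ref{sub:reg}, expand the energy in Subsection \ref{sub:exp}, and complete the proofs in Subsections \ref{sub:p12} and \ref{sub:p3}.

\subsection{Preliminary results}\label{sub:pre}

\begin{lem}\label{lem:sigma}
For each compact set $K_0\subset U$ there is a first integral $\sigma\geq0$ such that $\sigma\geq1$ on $K_0$ and $\supp\sigma$ is a compact subset of $U$.
\end{lem}

\begin{proof}
Let $x\in K_0$. The component of $0$ in $\{\tau~|~\Phi_\tau x\in\Ob\}$ is a compact interval $[t_-,t_+]$. The orbit of $x$ is not stationary, and if it is periodic, its period exceeds $t_+-t_-$. So there are $s_-<t_-$ and $s_+>t_+$ such that $\Phi_{s_\pm}x\notin\Ob$ and the orbit is injective on $[s_-,s_+]$. For a small transversal disc $\Sigma$ centered at $x$, the map $(y,\tau)\mapsto\Phi_\tau y$ embeds $\overline\Sigma\times[s_-,s_+]$ as a tube whose two ends do not meet $\Ob$. All points of $\Ob$ in this tube belong to $U$.

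Choose $0\leq\psi\in C_c^\infty(\Sigma)$ with $\psi(x)>1$. The function on $\Ob$ which equals $\psi(y)$ at $\Phi_\tau y$ and vanishes outside the tube has compact support in the open tube. It is therefore smooth, and it is a first integral. By compactness of $K_0$, a finite sum of such functions has the required properties.
\end{proof}

\begin{lem}\label{lem:orbit}
For each compact set $K\subset U$ there are $r_0,c_0,R>0$ with the following property. If the arc $\{\Phi_\tau y~|~0\leq\tau\leq T\}$ stays within distance $r_0$ of $\Ob$, and some point of it is within distance $r_0$ of $K$, then
\[
T<R\quad\mbox{and}\quad|\Phi_sy-\Phi_{s'}y|\geq c_0|s-s'|\ \mbox{ for }s,s'\in[0,T].
\]
\end{lem}

\begin{proof}
Suppose that the assertion fails for $r_0=c_0=1/k$ and $R=k$, for every $k$. After shifting the parameter and passing to a subsequence, we obtain arcs $\{\Phi_\tau y_k~|~\tau\in I_k\}$ with $0\in I_k$ and $y_k\to y\in K$. If the lengths of the $I_k$ are unbounded, a half-orbit of $y$ lies in $\Ob$. Otherwise the second inequality fails for some $s_k\neq s_k'$, and we may assume that $s_k\to s$ and $s_k'\to s'$. If $s\neq s'$, the orbit of $y$ is periodic and lies in $\Ob$. If $s=s'$, then $\Bb(\Phi_sy)=0$, so that $y$ is a null point. In each case $y\in\mathcal K$, which is a contradiction.
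\end{proof}

\subsection{Regular field lines}\label{sub:reg}

We fix a compact set $K_0$ with $\supp\alpha\subset K_0\subset U$. Let $\sigma$ be given by Lemma \ref{lem:sigma}, let $K:=\supp\sigma$, and let $r_0,c_0,R$ be given by Lemma \ref{lem:orbit}. We put $\chi:=\Theta(\sigma)$, where $\Theta$ is smooth, $\Theta(0)=0$ and $\Theta=1$ on $[1/2,\infty)$. Then $\chi$ is a first integral supported in $K$, and $\chi\alpha=\alpha$.

Below, $\delta\in(0,\delta_0]$ is a parameter. The constants $C$ and the small number $\delta_0\leq1$ may depend on the rest state, the pressure law and the objects just fixed. They depend neither on $\delta$ nor on the motion.

Given an ideal motion, we write, for $i=0,1$,
\[
b^i:=B^i-\Bb,\qquad\ep^2:=D^0+D^1,\qquad\lambda^i(\ell):=\int_{\ell^i}|b^i|\dd\tau,\qquad\lambda:=\lambda^0+\lambda^1.
\]
We call a tied line $\ell$ \emph{regular} if
\[
T^0,T^1\leq R,\qquad\lambda^0,\lambda^1\leq\delta,\qquad(\ell^0\cup\ell^1)\cap K\neq\emptyset .
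\]
From now on $G$ is the family of regular lines. For $\ell\in G$ the curves $\ell^0$ and $\ell^1$ have the same endpoints, and lengths at most $R\sup|\Bb|+1$. Thus $G^0$ and $G^1$ lie in a fixed ball. We parametrize $\ell^i$ by $s=\tau/T^i\in[0,1]$, call this curve $x_i(s)$, and set
\[
\eta(s):=x_1(s)-x_0(s),\qquad x_\theta:=x_0+\theta\eta\quad\mbox{for }0\leq\theta\leq1.
\]
We also regard the displacement $\eta$ as a field on $\Omega$, equal to $\eta(s)$ at $x_0(s)$ and to zero outside $G^0$.

\begin{lem}\label{lem:reg}
For $i=0,1$ we have
\begin{gather}
\int_G(\lambda^i)^2\dd\mu\leq R\|b^i\|^2,\label{lam}\\
\sup_{[0,1]}|\eta|+\int_0^1|\eta'|\dd s\leq C\lambda(\ell)\ \mbox{ for }\ell\in G,\qquad\|\eta\|\leq C\ep,\label{eta}\\
|K\setminus G^i|\leq C\ep^2/\delta^2.\label{bad}
\end{gather}
\end{lem}

\begin{proof}
(1) The estimate \eqref{lam} follows from the Cauchy--Schwarz inequality and \eqref{dis}.

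(2) Let $x(\tau)$ be an integral curve of $B^i$ on an interval $I\subset[-R,R]$ containing $0$, with $x(0)$ in a fixed ball and $\int_I|b^i|\dd\tau\leq1$. Then $x(\tau)$ and $\Phi_\tau x(0)$ stay in a fixed ball, on which $\Bb$ is Lipschitz. By Gronwall's inequality,
\begin{equation}\label{gron}
|x(\tau)-\Phi_\tau x(0)|\leq C\int_I|b^i|\dd\tau\quad\mbox{for }\tau\in I.
\end{equation}
We take $\delta_0$ so small that $C\delta_0\leq r_0$.

Let $\ell\in G$ have initial point $y$. By \eqref{gron}, Lemma \ref{lem:orbit} applies to the arc of $y$ with $T=\max\{T^0,T^1\}$. Since $\ell^0$ and $\ell^1$ have the same final point, $|\Phi_{T^1}y-\Phi_{T^0}y|\leq C\lambda$, and hence $|T^1-T^0|\leq C\lambda$. Together with \eqref{gron}, this gives $\sup|\eta|\leq C\lambda$. Moreover,
\begin{equation}\label{xprime}
x_i'=T^i\Bb(x_i)+T^ib^i(x_i),
\end{equation}
where the last term has norm $\lambda^i$ in $L^1(0,1)$. This gives the bound on $\eta'$. The bound on $\|\eta\|$ follows from \eqref{dis} and \eqref{lam}.

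(3) By time reversal, it suffices to prove \eqref{bad} for $i=0$. For $x\in K\cap\Omega$, let $m(x)$ be the integral of $|b^0|\dd\tau$ over the part $|\tau|\leq R$ of the line through $x$. By the Cauchy--Schwarz inequality and Liouville's theorem, $\int_Km^2\dd x\leq4R^2\|b^0\|^2$. Hence $m\leq\delta$ outside a set of measure at most $4R^2\ep^2/\delta^2$.

If $m(x)\leq\delta$, then by \eqref{gron} and Lemma \ref{lem:orbit} this part of the line has parameter length less than $R$. It is therefore the whole line. So almost every such $x$ lies on a line of the family
\[
F:=\{\ell\mbox{ tied}~|~T^0\leq R,\ \lambda^0\leq\delta,\ \ell^0\cap K\neq\emptyset\}.
\]
Let $\ell\in F$, and suppose that the integral of $|b^1|\dd\tau$ over the initial part $0\leq\tau\leq\min\{T^1,R\}$ of $\ell^1$ is at most $\delta$. Then Lemma \ref{lem:orbit} applies to the arc starting from the initial point of $\ell$, with $T=\max\{T^0,\min\{T^1,R\}\}$. It gives $T^1<R$, and so $\ell\in G$. Consequently
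\[
\int_{\ell^1}|b^1|^2\dd\tau\geq\delta^2/R\quad\mbox{for }\ell\in F\setminus G.
\]
By \eqref{dis} at $t=1$, $\mu(F\setminus G)\leq R\ep^2/\delta^2$. By \eqref{dis} at $t=0$, these lines fill a volume at most $R^2\ep^2/\delta^2$. This proves \eqref{bad}.
\end{proof}

For a first integral $g$ supported in $K$, let $g(\ell)$ be its value at the initial point of $\ell$. This defines the flux tube $J_g$, and we put
\[
z_g^i:=J_g^i-g\Bb\in\mathcal Z,\qquad j_g:=J_g^1-J_g^0=z_g^1-z_g^0\in\mathcal B.
\]
These fields are supported in a fixed ball. Along $\ell^i$ we have $\mathrm{d}g/\mathrm{d}\tau=b^i\cdot\nabla g$, and therefore
\begin{equation}\label{osc}
|g-g(\ell)|\leq C\lambda^i\quad\mbox{on }\ell^i.
\end{equation}
Applying this to $\sigma$ and decreasing $\delta_0$, we find that $\chi(\ell)=1$ whenever $\ell^0$ or $\ell^1$ meets $K_0$. Hence
\begin{equation}\label{jchi}
j_\chi=B^1-B^0\quad\mbox{on }K_0\cap G^0\cap G^1.
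\end{equation}

\begin{lem}\label{lem:tube}
Let $f,g$ be first integrals supported in $K$, and let $\varphi\in C_c^\infty(\R^3)$. Then, with constants which may also depend on $f$ and $g$,
\begin{gather}
\|z_g^i\|\leq C\ep/\delta,\qquad\|z_g^i\|_{L^1(\Omega)}\leq C\|b^i\|+C\ep^2/\delta^2,\label{z}\\
\left|\int j_g\cdot\varphi-\int g(\eta\times\Bb)\cdot\curl\varphi\right|\leq C_\varphi\ep^2/\delta,\label{lin}\\
|\HH(j_f,g\Bb)-\HH(j_{fg},\Bb)|\leq C\delta\ep^2.\label{cubic}
\end{gather}
\end{lem}

\begin{proof}
(1) On $G^i$ we have $z_g^i=g(\ell)b^i+(g(\ell)-g)\Bb$. By \eqref{osc}, \eqref{dis} and \eqref{lam}, its norm in $L^2(G^i)$ is at most $C\|b^i\|$. Outside $G^i$ we have $z_g^i=-g\Bb$, which is bounded and vanishes outside $K$. Thus \eqref{z} follows from \eqref{bad}.

(2) Since $\eta(0)=\eta(1)=0$, Stokes' formula on the ribbon $x_\theta(s)$ gives, for $\varphi\in C^2(\R^3)$,
\begin{equation}\label{rib}
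\int_{\ell^1}\varphi\cdot\mathrm{d}x-\int_{\ell^0}\varphi\cdot\mathrm{d}x=\int_0^1\!\!\int_0^1\curl\varphi(x_\theta)\cdot(\eta\times x_\theta')\dd s\dd\theta .
\end{equation}
By \eqref{eta}, replacing $x_\theta$ by $x_0$ on the right causes an error at most $C_\varphi\lambda^2$. We multiply by $g(\ell)$ and integrate over $G$. By \eqref{Jline}, \eqref{dis} and \eqref{lam},
\[
\left|\int j_g\cdot\varphi-\int(\eta\times J_g^0)\cdot\curl\varphi\right|\leq C_\varphi\ep^2.
\]
Since $\|\eta\|\|z_g^0\|\leq C\ep^2/\delta$, we obtain \eqref{lin}.

(3) Let $A$ and $A_g$ be the potentials of $\Bb$ and $g\Bb$ from Lemma \ref{lem:H}(3), and put $\varphi_\ell:=A_g-g(\ell)A$. By \eqref{Hline},
\begin{equation}\label{comm}
\HH(j_f,g\Bb)-\HH(j_{fg},\Bb)=\int_Gf(\ell)\left(\int_{\ell^1}\varphi_\ell\cdot\mathrm{d}x-\int_{\ell^0}\varphi_\ell\cdot\mathrm{d}x\right)\mathrm{d}\mu .
\end{equation}
We estimate the bracket by \eqref{rib}. The ribbon may leave $\Ob$, so we extend $g$ smoothly to $\R^3$. The $C^2$ field $\curl\varphi_\ell-(g-g(\ell))\Bb$ vanishes on $\Ob$ together with its gradient. It is therefore $O(\lambda^2)$ on the ribbon, and contributes $O(\lambda^3)$ to \eqref{rib}. The remaining integrand is
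\[
(g(x_\theta)-g(\ell))\;\Bb(x_\theta)\cdot\left(\eta\times\big(x_\theta'-T^0\Bb(x_\theta)\big)\right),
\]
where we have used $\Bb\cdot(\eta\times\Bb)=0$. By \eqref{osc} and \eqref{eta}, both $g(x_\theta)-g(\ell)$ and $\eta$ are $O(\lambda)$. By \eqref{xprime} and \eqref{eta}, $x_\theta'-T^0\Bb(x_\theta)$ is $O(\lambda)$ in $L^1(0,1)$. Hence the bracket in \eqref{comm} is bounded by $C\lambda^3\leq2C\delta\lambda^2$, and \eqref{cubic} follows from \eqref{lam}.
\end{proof}

For $\kappa>0$ we also need to follow the compression. By \eqref{cauchy}, the number $M(\ell):=\int_{\ell^t}q^t\dd\tau$ does not depend on $t$. We define the line averages $\hat q^i:=M(\ell)/T^i$ on $\ell^i$ for $\ell\in G$, and $\hat q^i:=1$ outside $G^i$. If $\kappa=\infty$, then $\hat q^i\equiv1$. If $0<\kappa<\infty$, Jensen's inequality and \eqref{dis} give
\begin{equation}\label{jensen}
\int h(\hat q^i)\leq\int h(q^i)\leq C\ep^2.
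\end{equation}

\begin{lem}\label{lem:gas}
Let $\kappa>0$, and let $\phi\in C_c^\infty(\R^3)$ vanish on $\Ob\setminus K$. Then
\[
\left|\int(\hat q^1-\hat q^0)\phi-\int\eta\cdot\nabla\phi\right|\leq C_\phi\ep^2/\delta^2.
\]
\end{lem}

\begin{proof}
By \eqref{dis},
\begin{align*}
\int_{G^1}\hat q^1\phi\dd x-\int_{G^0}\hat q^0\phi\dd x&=\int_GM(\ell)\int_0^1(\phi(x_1)-\phi(x_0))\dd s\dd\mu\\
&=\int_{G^0}\hat q^0\,(\phi(x+\eta)-\phi(x))\dd x.
\end{align*}
By \eqref{bad}, the left side differs from $\int(\hat q^1-\hat q^0)\phi$ by at most $C_\phi\ep^2/\delta^2$. The right side differs from $\int\eta\cdot\nabla\phi$ by at most $C_\phi\int(|\eta|^2+|\hat q^0-1||\eta|)$. For $\kappa<\infty$, \eqref{hlow} and $|\eta|\leq C$ give $|\hat q^0-1||\eta|\leq C(h(\hat q^0)+|\eta|^2)$. We conclude by \eqref{eta} and \eqref{jensen}.
\end{proof}

\subsection{Expansion of the potential energy}\label{sub:exp}

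We can now estimate the last integral in \eqref{WD}. The energy principle is not used in this subsection.

\begin{pro}\label{pro:exp}
Assume \eqref{ff} and \eqref{tie}.
\begin{enumerate}
\item[(1)] Every ideal motion satisfies $|W^1-W^0|\leq C\ep^2$.
\item[(2)] Consider a sequence of ideal motions with $0<\ep\to0$ and $D^0/\ep^2\to0$. Then there is an admissible pair $(\xi,b)$ with $N\leq1$ such that, along a subsequence,
\begin{equation}\label{limit}
\frac{2(W^1-W^0)}{\ep^2}\to1-\int\alpha(\xi\times\Bb)\cdot b=(1-N)+\delta W.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
We divide the proof into four steps, and omit the index of the sequence.

(1) Let $d:=B^1-B^0$ and $I:=\int\Bb\cdot d$. We have $d=\curl a_B$ with $a_B\in H_0(\curl)$, see \eqref{aX}. Since $\Bb\in L^2(\Omega)$, we may use $\Bb$ as a test field in \eqref{H0}, after a cut-off at infinity. Thus
\[
I=\int a_B\cdot\alpha\Bb=\HH(d,\alpha\Bb).
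\]
Put $S:=\HH(j_\alpha,\Bb)$. Lemma \ref{lem:hel} with $X=B$ and $Y=J_\alpha$ gives
\[
I+\HH(d,z_\alpha^1)+S+\HH(j_\alpha,b^0)=0.
\]
Lemma \ref{lem:hel} with $X=J_\chi$ and $Y=J_\alpha$ gives
\[
\HH(j_\chi,\alpha\Bb)+\HH(j_\alpha,\chi\Bb)+\HH(j_\chi,z_\alpha^1)+\HH(j_\alpha,z_\chi^0)=0.
\]
By \eqref{cubic} and $\chi\alpha=\alpha$, each of the first two terms here differs from $S$ by at most $C\delta\ep^2$. Eliminating $S$, we arrive at
\begin{equation}\label{key}
\left|I-\HH\left(\tfrac12j_\chi-d,\ z_\alpha^1\right)-\HH\left(j_\alpha,\ \tfrac12z_\chi^0-b^0\right)\right|\leq C\delta\ep^2.
\end{equation}
With $\delta=\delta_0$, Lemma \ref{lem:H}(1) and \eqref{z} give $|I|\leq C\ep^2$. In view of \eqref{WD}, this proves the first assertion.

(2) We turn to the construction of $(\xi,b)$. We shall use the fact that a sequence which is bounded in $L^2$, and is supported on sets whose measures tend to zero, converges weakly to zero.

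Choose countably many sets $K_0$ such that every compact subset of $U$ lies in one of them. For each of them let $\delta$ run through $\delta_0/k$, $k=1,2,\dots$. By \eqref{eta}, \eqref{z} and a diagonal argument, we may assume that $d/\ep\rightharpoonup b\in\mathcal B$, and that $\eta/\ep$, $j_\chi/\ep$ and $j_\alpha/\ep$ converge weakly in $L^2(\Omega)$ for each of these pairs $(K_0,\delta)$. Since $\|b^0\|/\ep\to0$, we also have $b^1/\ep\rightharpoonup b$.

The displacements belonging to two pairs $(K_0,\delta)$ and $(K_0',\delta')$ agree on the lines which are regular for both. By \eqref{bad}, they agree on $K_0\cap K_0'$ outside a set whose measure tends to zero. Hence there is a single field $\xi\in L^2_{\rm loc}(U)$ such that $\eta/\ep\rightharpoonup\xi$ in $L^2(K_0)$ for every pair. In the same way, \eqref{jchi} and \eqref{bad} show that
\begin{equation}\label{jchilim}
j_\chi/\ep\rightharpoonup b\quad\mbox{in }L^2(K_0).
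\end{equation}
Given $\varphi\in C_c^\infty(\R^3\setminus\mathcal K)$, we choose $K_0$ containing the part of its support in $\Ob$. We divide \eqref{lin} with $g=\chi$ by $\ep$ and pass to the limit. This gives \eqref{adm1}.

(3) Next we verify \eqref{adm2} and $N\leq1$. By weak lower semicontinuity, $\|b\|^2\leq\liminf\|b^1\|^2/\ep^2$. This settles the case $\kappa=0$. For $\kappa=\infty$, Lemma \ref{lem:gas} gives \eqref{adm2} with $\dv\xi=0$.

For $0<\kappa<\infty$, let $\vartheta^i:=(\hat q^i-1)/\ep$ where $|\hat q^i-1|\leq\sqrt\ep$, and $\vartheta^i:=0$ elsewhere. By \eqref{hlow}, \eqref{jensen} and $h''(1)=1$,
\[
\left\|\frac{\hat q^i-1}{\ep}-\vartheta^i\right\|_{L^1(\Omega)}\leq C\sqrt\ep,\qquad\|\vartheta^i\|^2\leq\frac{2+o(1)}{\ep^2}\int h(q^i).
\]
In particular $\|\vartheta^0\|\to0$. Lemma \ref{lem:gas} now yields
\[
\left|\int\xi\cdot\nabla\phi\right|^2\leq\|\phi\|^2\,\liminf\frac{2}{\ep^2}\int h(q^1)\quad\mbox{for all }\phi\in C_c^\infty(\R^3\setminus\mathcal K).
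\]
By the Riesz representation theorem, \eqref{adm2} holds, and $N\leq\liminf D^1/\ep^2=1$.

(4) Finally we pass to the limit in \eqref{key}, with $K_0$ and $\delta$ fixed. For $g=\alpha$ and $g=\chi$, \eqref{z} shows that $z_g^0/\ep$ is bounded in $L^2$ and tends to zero in $L^1$. It therefore tends weakly to zero in $L^2$. By Lemma \ref{lem:H}(1),
\[
\ep^{-2}\HH\left(j_\alpha,\ \tfrac12z_\chi^0-b^0\right)\to0.
\]
Let $v:=\alpha\,\xi\times\Bb$. By \eqref{lin} with $g=\alpha$, we have $v\in H_0(\curl)$ and $j_\alpha/\ep\rightharpoonup\curl v$. Hence $z_\alpha^1/\ep\rightharpoonup\curl v$ as well. For $a\in H_0(\curl)$, Lemma \ref{lem:H}(2) and the symmetry of $\curl$ give $\HH(\curl a,\curl v)=\int\curl a\cdot v$. By density, $\HH(j,\curl v)=\int j\cdot v$ for all $j\in\mathcal B$. Since $v$ is supported in $K_0$, Lemma \ref{lem:H}(1) and \eqref{jchilim} imply
\[
\ep^{-2}\HH\left(\tfrac12j_\chi-d,\ z_\alpha^1\right)\to-\frac12\int b\cdot v.
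\]
Thus $\limsup|I/\ep^2+\frac12\int b\cdot v|\leq C\delta$. The left side does not depend on $\delta$, and so it is zero. Together with \eqref{WD}, this proves \eqref{limit}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:min} and \ref{thm:stab}}\label{sub:p12}

Suppose that Theorem \ref{thm:min} is false. Then for each integer $k\geq1$ there is an ideal motion with $\ep\leq1/k$ and
\begin{equation}\label{contra}
W^1-W^0<\frac1kD^1-kD^0.
\end{equation}
Necessarily $\ep>0$. By Proposition \ref{pro:exp}(1), $kD^0\leq(C+1)\ep^2$, so that $D^0/\ep^2\to0$. Hence Proposition \ref{pro:exp}(2) applies. The limit in \eqref{limit} equals $1$ if $b=0$. It is positive if $b\neq0$, by \eqref{EP} and $N\leq1$. On the other hand, it is nonpositive by \eqref{contra}. This contradiction proves Theorem \ref{thm:min}.

Now consider a solution as in Theorem \ref{thm:stab}. As long as $D^0+D^t\leq\ep_0^2$, the energy inequality and \eqref{main} give
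\[
\frac12\int\rho^t|u^t|^2+c_1D^t\leq\frac12\int\rho^0|u^0|^2+C_1D^0.
\]
Thus $E^t\leq C_2E^0$, with $C_2$ depending only on $c_1$ and $C_1$. We choose $\ep_1$ such that $(1+C_2)\ep_1^2<\ep_0^2$. Then the continuous function $D^0+D^t$ starts below $\ep_0^2$ and can never reach this value. This proves Theorem \ref{thm:stab}.

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sub:p3}

Denote the left side of \eqref{sharp} by $\Lambda_*$. By Proposition \ref{pro:exp}(1), $\Lambda_*>-\infty$.

(1) We first show that $\Lambda_*\leq\Lambda\leq1$. Let $\xi$ be as in the definition of $\Lambda$, and move the rest state with the velocity $u=\xi$. Then $B^t=\Bb+tb+O(t^2)$ and $q^t=1-t\dv\xi+O(t^2)$ in every $C^k$ norm. Hence $D^t=t^2N+O(t^3)$, and
\[
\int\Bb\cdot(B^t-\Bb)=\int_0^t\!\!\int\alpha\Bb\cdot(\xi\times B^s)\dd s=-\frac{t^2}2\int\alpha(\xi\times\Bb)\cdot b+O(t^3).
\]
By \eqref{WD}, $2W^t-\|\Bb\|^2=t^2\,\delta W+O(t^3)$. This proves $\Lambda_*\leq\Lambda$, and also assertion (2) of the theorem.

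Next take $\xi(x)=\xi_0((x-y)/r)$, where $y\in\Omega$ and $\xi_0\neq0$ is smooth, compactly supported and divergence-free. Then $b=\Bb\cdot\nabla\xi-\xi\cdot\nabla\Bb$. Since $\Bb(y)\neq0$, we have $\|\xi\|/\|b\|\to0$ as $r\to0$. Thus $\delta W/N\to1$, and $\Lambda\leq1$.

(2) We claim that $\delta W\geq\Lambda N$ for all admissible pairs. Let $P\xi:=(\curl(\xi\times\Bb),\dv\xi)$, where the second entry is omitted if $\kappa=0$. Since $\mathcal K=\emptyset$, admissibility implies that the zero extension of $\xi$ satisfies $\xi,P\xi\in L^2(\R^3)$.

We split $\xi$ by a smooth partition of unity. Since $\Omega$ is Lipschitz, each piece near the boundary can be mollified with a kernel supported in an inward cone, and the result lies in $C_c^\infty(\Omega)$. Interior pieces are mollified in the usual way. Friedrichs' lemma \cite{Fr} states that, for a first-order operator $P$ with smooth coefficients, the mollifications of a compactly supported $\xi$ with $\xi,P\xi\in L^2$ converge in the norm $\|\xi\|+\|P\xi\|$. We thus obtain $\xi_k\in C_c^\infty(\Omega)$ converging to $\xi$ in this norm.

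If $\kappa=\infty$, then $\|\dv\xi_k\|\to0$. Bogovski\u{\i}'s theorem \cite[Section III.3]{Ga} provides $w_k\in C_c^\infty(\Omega)$ with $\dv w_k=\dv\xi_k$ and $\|w_k\|_{H^1}\leq C\|\dv\xi_k\|$, and we replace $\xi_k$ by $\xi_k-w_k$. Both $N$ and $\delta W$ are continuous in the above norm, and the claim follows.

(3) Take accessible states with $D\to0$ along which the quotient in \eqref{sharp} tends to $\Lambda_*$. Proposition \ref{pro:exp}(2), with $D^0=0$, gives
\[
\Lambda_*=(1-N)+\delta W\geq(1-N)+\Lambda N\geq\Lambda .
\]
This proves \eqref{sharp}. If $\Lambda>0$, then \eqref{EP} holds by step (2). Conversely, \eqref{EP} implies $\Lambda=\Lambda_*\geq2c_1>0$ by Theorem \ref{thm:min}. This completes the proof.

\section{Extension to the periodic slab}\label{sec:slab}

In this section we consider Parker's model of a coronal loop \cite{Pa}, in which the field joins two parallel plates. Let $\Omega=\mathbb T^2\times(0,L)$, where $\mathbb T^2$ is a flat torus. In the definitions of the function spaces and of admissible pairs, $\R^3$ is replaced by $\mathbb T^2\times\R$. We refer to \cite{YM} for the local existence theory of compressible ideal MHD with a field transversal to a conducting wall. The new feature is that the field has a net flux from one plate to the other, and so has no periodic vector potential.

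\begin{thm}\label{thm:slab}
Let $\Omega=\mathbb T^2\times(0,L)$, and let $\Bb$ satisfy \eqref{ff} with $\mathcal K=\emptyset$ and $\int\Bb_3\neq0$. Then the conclusions of Theorem \ref{thm:sharp} hold. If $\Lambda>0$, so do those of Theorems \ref{thm:min} and \ref{thm:stab}.
\end{thm}

\begin{proof}
We take $K_0=K=\Ob$ and $\sigma=\chi=1$. We lift each tied line to $\R^2\times[0,L]$, with its initial point in a fixed period cell. The lifts of $\ell^t$ depend continuously on $t$, and so they have the same two endpoints for all $t$. With $\eta$ defined by these lifts, Lemmas \ref{lem:orbit}, \ref{lem:reg} and \ref{lem:gas} and the estimates \eqref{z} and \eqref{lin} are unchanged. Only Lemma \ref{lem:H} has to be replaced.

For $X=B$ or $X=J_f$, we now define
\[
\HH(X^1-X^0,Z):=\int a_X\cdot Z,
\]
with the particular potential $a_X$ from \eqref{aX}. The proof of Lemma \ref{lem:hel} gives \eqref{hel} for this pairing. A smooth $Z\in\mathcal Z$ has a smooth potential $A$ on the convex set $\R^2\times[0,L]$, and integrating \eqref{kelvin} for the lifted lines gives \eqref{Hline}. Hence \eqref{cubic} and \eqref{key} remain valid.

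Let $\langle Z\rangle$ be the mean value of $Z_3$ over $\Omega$. Reflecting $Z_1,Z_2$ oddly and $Z_3$ evenly, we obtain a divergence-free field on a three-dimensional torus with mean $(0,0,\langle Z\rangle)$. Fourier series then give a bounded operator $\mathcal A:\mathcal Z\to H^1(\Omega)$ with $\curl\mathcal AZ=Z-(0,0,\langle Z\rangle)$. Therefore
\begin{equation}\label{slabH}
\HH(X^1-X^0,Z)=\int(X^1-X^0)\cdot\mathcal AZ+\beta_X\langle Z\rangle,\qquad\beta_X:=\int(a_X)_3.
\end{equation}

We claim that $|\beta_X|\leq C\ep$ for $X=J_\alpha,J_\chi,B$, if $\ep$ is small. For $X=J_f$, we use \eqref{Hline} and \eqref{rib} with a linear potential of the constant field $(0,0,1)$. By \eqref{eta}, \eqref{xprime}, \eqref{lam} and $\int_G(T^0)^2\dd\mu\leq R|\Omega|$,
\[
|\beta_{J_f}|\leq C\int_G\lambda(T^0+\lambda)\dd\mu\leq C(\ep+\ep^2).
\]
For $X=B$, we take $\delta=\delta_0$ and use \eqref{hel} in the form $\HH(d,J_\chi^1)=-\HH(j_\chi,B^0)$. By \eqref{slabH}, \eqref{z} and the bound just proved, this gives $|\beta_B\langle J_\chi^1\rangle|\leq C\ep$. By \eqref{z}, $\langle J_\chi^1\rangle=\langle\Bb\rangle+O(\ep)$, and $\langle\Bb\rangle\neq0$. The claim follows.

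The first term in \eqref{slabH} has the properties stated in Lemma \ref{lem:H}(1). By the claim, the second term contributes $O(\ep^2)$ to \eqref{key} for fixed $\delta$. This proves Proposition \ref{pro:exp}(1) for small $\ep$, which is all that was used. In step (4) of the proof of that proposition, the second arguments of $\HH$, divided by $\ep$, converge weakly to $0$ and to $\curl v$. Since $\langle\curl v\rangle=0$, the second term in \eqref{slabH} disappears in the limit, and $\int j\cdot\mathcal A\curl v=\int j\cdot v$ for $j\in\mathcal B$ as before. Thus Proposition \ref{pro:exp}(2) holds. The arguments of Subsections \ref{sub:p12} and \ref{sub:p3} now apply without change.
\end{proof}

\end{document}
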